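\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{B^s_{p,r}}
\newcommand{\W}{W^{m,p}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\mC}{\mathfrak{C}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\DeclareMathOperator{\D}{div}

\begin{document}

\title{\textsc{A short proof of well-posedness for the\\ quasi-homogeneous ideal MHD system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We give a short proof of the theorem of Cobb and Fanelli on the local well-posedness of the quasi-homogeneous ideal MHD system in $\B(\R^d)$, for $1<p<+\infty$ and all indices satisfying the Lipschitz condition, the critical ones included. The proof is a single Picard iteration, estimated only in $L^p$ and in one Sobolev space of integer order. Each step takes in one more dyadic block of the datum, and the differences of consecutive iterates then serve as a dyadic decomposition of the solution. No paradifferential calculus, transport theory in Besov spaces or compactness argument is needed. The same two estimates yield the continuation criterion. We also show that the pressure regularity in the original statement holds for the total pressure, but not for the hydrodynamic one.}

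\paragraph*{\small Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76W05, 76B03, 35L60 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize quasi-homogeneous ideal MHD; Els\"asser variables; critical Besov spaces; Picard iteration; continuation criterion.}

\section{Introduction}

In a conducting fluid which rotates fast, even small variations of the density affect the motion, because the Coriolis force amplifies them. To describe this effect, Cobb and Fanelli \cite{CF} introduced the \emph{quasi-homogeneous ideal MHD system}
\begin{equation}\label{eq:MHD}
\begin{cases}
\partial_tR+\D(RU)=0\\[.5ex]
\partial_tU+\D(U\otimes U-B\otimes B)+R\,\mC U+\nabla\pi=0\\[.5ex]
\partial_tB+\D(U\otimes B-B\otimes U)=0\\[.5ex]
\D U=\D B=0,
\end{cases}
\qquad \pi=\Pi+\frac12|B|^2,
\end{equation}
posed for $t\geq0$ and $x\in\R^d$, with $d\geq2$. Here $U$ is the velocity, $B$ the magnetic field, $R$ the density variation and $\mC$ a fixed $d\times d$ matrix. We call $\Pi$ the hydrodynamic pressure and $\pi$ the total pressure.

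Theorem 2.1 of \cite{CF} states that \eqref{eq:MHD} is locally well-posed in $\B(\R^d)$ whenever $1<p<+\infty$ and
\begin{equation}\label{eq:indices}
s>1+\frac dp\ \text{ and }\ r\in[1,+\infty],\qquad\text{or}\qquad s=1+\frac dp\ \text{ and }\ r=1.
\end{equation}
Our purpose is to give a simpler proof of that theorem and of the accompanying continuation criterion. One clause of the original statement, about $\nabla\Pi$, is false as printed, and we prove its correct form (see Remark \ref{r:pressure}). The fast rotation limit, which occupies the second part of \cite{CF} and takes well-posedness as an input, is not revisited here.

\subsection{Remarks on earlier proofs}

For the classical ideal MHD system, where $R\equiv0$, local well-posedness was obtained in $H^m$ by Schmidt \cite{Sch} and in $W^{m,p}$ by Secchi \cite{Sec}. Miao and Yuan \cite{MY} reached the critical Besov spaces, and Chen, Miao and Zhang \cite{CMZ} treated Triebel-Lizorkin spaces. All these works exploit the transport structure revealed by the Els\"asser variables $\al=U+B$ and $\bt=U-B$.

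The proof in \cite{CF} localises the Els\"asser system in frequency. It uses Bony's decomposition to bound the commutators of the transport operator with the dyadic blocks and with the Leray projector. It then appeals to the theory of transport equations in Besov spaces \cite{BCD} for continuity in time, to \cite{MY} for the construction and uniqueness of solutions, and to \cite{CF2} for the return to the original unknowns. Recent treatments, such as that of Zhang and Yan \cite{ZY}, also rest on paraproducts and commutator estimates.

A second route goes back to Bona and Smith \cite{BS}. In the frequency envelope form presented by Ifrim and Tataru \cite{IT}, one first builds a theory of smooth solutions, and then obtains rough solutions through a second limit, by comparing the solutions issued from consecutive truncations of the datum. Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ} turned this comparison into an interpolation theorem, which applies to a flow map that has already been constructed.

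\subsection{The Picard iterates as a dyadic decomposition}

We write \eqref{eq:MHD} as a transport system $\partial_tz+A(z)z=F(z)$ for $z=(R,\al,\bt)$, and consider the linear problems
\[
\partial_tz^n+A(z^{n-1})z^n=F(z^{n-1}),\qquad z^n(0)=S_nz_0,
\]
where $S_n$ is the cut-off at frequency $2^n$. This scheme is classical (see for instance Chapter 3 of \cite{BCD}). One usually bounds each iterate in $\B$, and this is where paradifferential calculus enters. We fix instead an integer $m>s$ and estimate only
\[
e_n=\sup_t\Big(2^{ns}\|z^n-z^{n-1}\|_{L^p}+2^{n(s-m)}\|z^n\|_{\W}\Big).
\]
On a short time interval, H\"older's inequality and the Leibniz rule lead to
\[
e_n\leq c_n+\tfrac14(e_n+e_{n-1}),
\]
where the $\ell^r$ norm of $(c_n)$ is controlled by $\|z_0\|_{\B}$. Hence $(e_n)\in\ell^r$, which says that $z^n-z^{n-1}$ behaves like the $n$-th dyadic block of a function in $\B$. Convergence of the scheme, Besov regularity, continuity in time and the lifespan bound all follow from this one fact.

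The ingredients have well-known sources. Pairing a bound in a high norm with a contraction in a low norm is standard for hyperbolic systems \cite{Maj}. Recovering an intermediate regularity from the two is real interpolation \cite{BL}, used here as in \cite{IT,ABITZ}, which are the closest works in method. Feeding in the datum one block at a time is a feature of H\"ormander's version of the Nash-Moser scheme (see Baldi and Haus \cite{BH}). Extending the pressure to fields which are not divergence-free is also customary (Chapter 7 of \cite{BCD} does it with paraproducts), and our extension is built on a classical null Lagrangian. What we have not seen elsewhere for Euler or MHD equations is the use of the plain Picard iterates themselves as the dyadic decomposition. It removes the need both for Besov estimates of the linear problem and for a previous theory of smooth solutions.

\subsection{Overview of the paper}

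Section \ref{s:WP} contains the statements and their complete proofs. The textbook facts on which we rely are stated in the Appendix.

\paragraph{Notations and conventions.}
The indices $1<p<+\infty$ and $(s,r)$, subject to \eqref{eq:indices}, are fixed throughout, and we set
\[
m=\lfloor s\rfloor+1,\qquad \sigma=s-1-d/p.
\]
Condition \eqref{eq:indices} means exactly that $(2^{-n\sigma})_{n\geq0}\in\ell^{r'}$, where $r'$ is the conjugate exponent of $r$. We write $\Lip=W^{1,\infty}$, $X=W^{1,p}\cap\Lip$ and $W^{\infty,p}=\bigcap_kW^{k,p}$. The norm of a vector is the sum of the norms of its components, and $\|g\|_{W^{k,p}}=\sum_{|\gamma|\leq k}\|\partial^\gamma g\|_{L^p}$. Also, $\D(v\otimes w)=\sum_j\partial_j(v_jw)$.

We abbreviate $C^0([0,T];Y)$ to $C_T(Y)$, and $L^\infty(0,T;Y)$ to $L^\infty_T(Y)$. When $Y$ is a Besov space with $r=+\infty$, continuity is always meant in the usual weak-$*$ sense, which amounts to boundedness in $Y$ and continuity in $\mathcal S'$. The constants, including those implicit in $\lesssim$, depend only on $d,s,p,r$ and on a bound for the fixed matrix $\mC$.

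\section{Well-posedness in Besov spaces}\label{s:WP}

\subsection{Statement of the results}

We begin with existence and uniqueness.

\begin{thm}\label{th:WP}
There is a constant $c>0$ with the following property. Let $(R_0,U_0,B_0)\in\B(\R^d)$, with $\D U_0=\D B_0=0$, and set
\[
T=\frac{c}{\|(R_0,U_0,B_0)\|_{\B}}
\]
(any $T>0$ if the datum is zero). Then \eqref{eq:MHD} has a unique solution $(R,U,B)\in C_T(\B)$ with this initial datum. In particular, its lifespan is at least $T$. Moreover,
\[
\partial_t(R,U,B)\in C_T(B^{s-1}_{p,r}),\qquad \nabla\pi\in C_T(\B),\qquad \nabla\Pi\in C_T(B^{s-1}_{p,r}).
\]
\end{thm}

The second statement is Theorem 2.2 of \cite{CF}.

\begin{thm}\label{th:cont}
Let $T<+\infty$, and let $(R,U,B)$ be a solution of \eqref{eq:MHD} on $[0,T[$ which belongs to $C_{T'}(\B)$ for every $T'<T$. If
\[
\int_0^T\big(\|\nabla U\|_{L^\infty}+\|\nabla B\|_{L^\infty}\big)\,{\rm d}t<+\infty,
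\]
then the solution extends past $T$ in the same class.
\end{thm}

\begin{rmk}\label{r:pressure}
Theorem 2.1 of \cite{CF} asserts that $\nabla\Pi\in C_T(\B)$. The estimate proved there (Proposition 2.6) concerns $\nabla\pi$, and passing to $\nabla\Pi=\nabla\pi-\frac12\nabla|B|^2$ costs one derivative. The following example shows that the assertion on $\nabla\Pi$ fails for every admissible $(d,s,p,r)$.

Take a compactly supported $\psi\in B^{s+1}_{p,r}\setminus B^{s+2}_{p,r}$. After a permutation of the coordinates, $\partial_2\psi\notin B^{s+1}_{p,r}$. Let $\phi\in C_c^\infty$ equal $x_2$ near the support of $\psi$. The fields $B_0^\pm=(\partial_2,-\partial_1,0,\dots,0)(\phi\pm\psi)$ are divergence-free, belong to $\B$, and satisfy
\[
|B_0^+|^2-|B_0^-|^2=4\,\partial_2\psi\notin B^{s+1}_{p,r}.
\]
Since $|B_0^\pm|^2\in L^p$, one of these two fields has $\nabla|B_0|^2\notin\B$. For the solution issued from $(0,0,B_0)$, Theorem \ref{th:WP} gives $\nabla\pi(0)\in\B$, and so $\nabla\Pi(0)\notin\B$.
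\end{rmk}

\subsection{An Els\"asser formulation without constraints}

Let $\Q=\nabla\Delta^{-1}\D$ and $\P={\rm Id}-\Q$. For vector fields $\al,\bt\in X$, \emph{not necessarily divergence-free}, we set
\[
G(\al,\bt)=\Q\big(\bt\cdot\nabla\al-\bt\,\D\al\big).
\]
For $z=(R,\al,\bt)$ and $z'=(R',\al',\bt')$, we write $U=\frac12(\al+\bt)$, $B=\frac12(\al-\bt)$ and
\begin{gather*}
A(z)z'=\big(U\cdot\nabla R',\ \bt\cdot\nabla\al',\ \al\cdot\nabla\bt'\big),\\
F(z)=(0,f,f),\qquad f=G(\al,\bt)-\P(R\,\mC U).
\end{gather*}
Thanks to the term $\bt\,\D\al$, the map $F$ loses no derivative.

\begin{lemma}\label{l:F}
The bilinear map $G$ is symmetric. Let $H(z)$ denote either $F(z)$ or a product of two components of $z$. Then
\begin{align}
\|H(z)-H(z')\|_{L^p}&\lesssim\big(\|z\|_{\Lip}+\|z'\|_{\Lip}\big)\|z-z'\|_{L^p}&&\text{for }z,z'\in X,\label{eq:H-low}\\
\|H(z)\|_{\W}&\lesssim\|z\|_{\Lip}\|z\|_{\W}&&\text{for }z\in W^{\infty,p}.\label{eq:H-high}
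\end{align}
\end{lemma}

\begin{proof}
We have $G(\al,\bt)-G(\bt,\al)=\Q\D(\bt\otimes\al-\al\otimes\bt)$. This vanishes, because the divergence of a skew-symmetric matrix field is divergence-free.

For products, and hence for $\P(R\,\mC U)$, both inequalities follow from H\"older's inequality and \eqref{eq:Moser}. It remains to treat $G$. By definition,
\begin{equation}\label{eq:G}
\|G(\al,\bt)\|_{L^p}\lesssim\|\nabla\al\|_{L^\infty}\|\bt\|_{L^p}.
\end{equation}
By symmetry, $G(\al,\bt)-G(\al',\bt')=G(\al,\bt-\bt')+G(\bt',\al-\al')$, and \eqref{eq:H-low} follows. Next, the second derivatives cancel in
\[
q:=\D\big(\bt\cdot\nabla\al-\bt\,\D\al\big)=\sum_{i,j}\partial_i\bt_j\,\partial_j\al_i-\D\al\,\D\bt.
\]
Since $\nabla G=\nabla^2\Delta^{-1}q$, inequality \eqref{eq:Moser} gives
\[
\|\nabla G\|_{W^{m-1,p}}\lesssim\|q\|_{W^{m-1,p}}\lesssim\|\nabla z\|_{L^\infty}\|z\|_{\W}.
\]
Together with \eqref{eq:G}, this proves \eqref{eq:H-high}.
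\end{proof}

\begin{prop}\label{p:equiv}
Let $z\in C_T(\B)$, with $\D\al=\D\bt=0$ at time $0$. Then $(R,U,B)$ solves \eqref{eq:MHD} for some distribution $\pi$ if and only if
\begin{equation}\label{eq:Els}
\partial_tz+A(z)z=F(z).
\end{equation}
In that case, $\nabla\pi=-f-R\,\mC U$.
\end{prop}

\begin{proof}
By addition and subtraction, \eqref{eq:MHD} is equivalent to $\D\al=\D\bt=0$, $\partial_tR+U\cdot\nabla R=0$ and
\begin{equation}\label{eq:ab}
\partial_t\al+\bt\cdot\nabla\al+R\,\mC U=-\nabla\pi=\partial_t\bt+\al\cdot\nabla\bt+R\,\mC U.
\end{equation}
If this holds, the $L^p$ field $\al(t)-\al(0)+\int_0^t(\bt\cdot\nabla\al+R\,\mC U)$ is curl-free, so $\P$ annihilates it. Therefore $\partial_t\al+\P(\bt\cdot\nabla\al+R\,\mC U)=0$, that is, $\partial_t\al+\bt\cdot\nabla\al=f$. The equation for $\bt$ follows in the same way, because $G$ is symmetric.

Conversely, assume \eqref{eq:Els}. The field $f+R\,\mC U$ lies in the range of $\Q$, so it is a gradient, and \eqref{eq:ab} holds. Taking the divergence of the equation for $\al$, we find that $\theta=\D\al$ satisfies
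\[
\partial_t\theta+\D(\theta\bt)=0,\qquad\theta(0)=0.
\]
The functions $\theta$, $\bt$ and $\nabla\bt$ are bounded and continuous. Given $t_0$ and $\varphi_0\in C^1_c$, the solution of $\partial_t\varphi+\bt\cdot\nabla\varphi=0$ with $\varphi(t_0)=\varphi_0$ is thus $C^1$ and compactly supported. Using it as a test function, we get $\int\theta(t_0)\varphi_0=0$. Hence $\D\al=0$, and likewise $\D\bt=0$.
\end{proof}

\subsection{\textsl{A priori} estimates for the linear problem}

Let us call $(z,y)$ a \emph{pair} if $z,y\in L^\infty_T(X)$ and
\[
\partial_ty+A(z)y=F(z).
\]
Each component of $y$ solves a scalar transport equation. So, given $z\in C_T(W^{\infty,p})$ and $y(0)\in W^{\infty,p}$, the method of characteristics provides a pair with $y\in C_T(W^{\infty,p})$. We only need the following two estimates.

\begin{prop}\label{p:pairs}
Let $(z,y)$ and $(z',y')$ be pairs, and let $\Lambda(t)$ bound the $\Lip$ norms of these four functions at time $t$. Then
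\begin{equation}\label{eq:low}
\|(y-y')(t)\|_{L^p}\leq\|(y-y')(0)\|_{L^p}+C\int_0^t\Lambda\,\big(\|y-y'\|_{L^p}+\|z-z'\|_{L^p}\big).
\end{equation}
If $z,y\in C_T(W^{\infty,p})$, then also
\begin{equation}\label{eq:high}
\|y(t)\|_{\W}\leq\|y(0)\|_{\W}+C\int_0^t\Lambda\,\big(\|y\|_{\W}+\|z\|_{\W}\big).
\end{equation}
\end{prop}

\begin{proof}
We have
\[
\big(\partial_t+A(z)\big)(y-y')=F(z)-F(z')-A(z-z')y'.
\]
By \eqref{eq:H-low}, the right-hand side has $L^p$ norm at most $C\Lambda\|z-z'\|_{L^p}$. The transport inequality \eqref{eq:transport} then gives \eqref{eq:low}.

For $|\gamma|\leq m$, the Leibniz rule shows that $\big(\partial_t+A(z)\big)\partial^\gamma y$ is the sum of $\partial^\gamma F(z)$ and of products $\partial^\mu(\nabla z)\,\partial^\nu(\nabla y)$ with $|\mu|+|\nu|\leq m-1$. By \eqref{eq:H-high} and \eqref{eq:Moser}, its $L^p$ norm is at most $C\Lambda(\|y\|_{\W}+\|z\|_{\W})$. We apply \eqref{eq:transport} and sum over $\gamma$.
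\end{proof}

\subsection{Construction of the solution}

To a sequence $(g^n)_{n\geq0}$ in $C_T(\W)$, completed by $g^{-1}=0$, we associate the numbers $e_{-1}=0$ and
\begin{equation}\label{eq:e}
e_n=\sup_{t\in[0,T]}\Big(2^{ns}\|g^n-g^{n-1}\|_{L^p}+2^{n(s-m)}\|g^n\|_{\W}\Big),\qquad n\geq0.
\end{equation}
The next lemma is a form of the classical description of Besov spaces by approximation.

\begin{lemma}\label{l:sum}
The following hold, with constants independent of $T$.
\begin{enumerate}[(i)]
\item If $g\in\B$ and $g^n=S_ng$, then $\|(e_n)\|_{\ell^r}\lesssim\|g\|_{\B}$.
\item For every $N\geq0$, one has $\sum_{n\leq N}\|g^n-g^{n-1}\|_{C_T(\Lip)}\lesssim\|(e_n)_{n\leq N}\|_{\ell^r}$.
\item If $(e_n)\in\ell^r$, then $g^n$ converges in $C_T(L^p\cap\Lip)$, and its limit $g$ belongs to $C_T(\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Bernstein}, $e_n\lesssim\sum_{j\leq n}2^{-(n-j)(m-s)}\,2^{js}\|\Delta_jg\|_{L^p}$. Young's inequality for sequences concludes.

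(ii) By \eqref{eq:Sobolev}, $\|g^n-g^{n-1}\|_{\Lip}\lesssim2^{-n\sigma}(e_n+e_{n-1})$. We sum by H\"older's inequality, since $(2^{-n\sigma})\in\ell^{r'}$.

(iii) The convergence follows from (ii) and from $\|g^n-g^{n-1}\|_{L^p}\leq2^{-ns}e_n$. Writing $g=g^j+\sum_{n>j}(g^n-g^{n-1})$ and using \eqref{eq:Bernstein} for the first term, we obtain
\[
2^{js}\|\Delta_jg\|_{C_T(L^p)}\lesssim\sum_{n\geq j}2^{-(n-j)s}e_n.
\]
The right-hand side is an $\ell^r$ sequence in $j$, so $g$ is bounded in $\B$. Each $\Delta_jg$ belongs to $C_T(L^p)$, so for $r<+\infty$ continuity in $\B$ follows by dominated convergence in $\ell^r$. For $r=+\infty$, it is enough that $g$ is bounded in $\B$ and continuous in $L^p$.
\end{proof}

We can now carry out the main step.

\begin{prop}\label{p:iteration}
Let $z_0\in\B$ be non-zero, and put $E=\|z_0\|_{\B}$. Set $z^{-2}=z^{-1}=0$ and define, for $n\geq0$,
\[
\partial_tz^n+A(z^{n-1})z^n=F(z^{n-1}),\qquad z^n(0)=S_nz_0.
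\]
There is a constant $c>0$ such that, for $T=c/E$, the numbers $e_n$ associated with $(z^n)$ satisfy $\|(e_n)\|_{\ell^r}\lesssim E$.
\end{prop}

\begin{proof}
The iterates exist for all times and are continuous with values in $W^{\infty,p}$. Also, $(z^{n-1},z^n)$ is a pair for every $n\geq-1$. Set
\begin{equation}\label{eq:c}
c_n=2^{ns}\|\Delta_nz_0\|_{L^p}+2^{n(s-m)}\|S_nz_0\|_{\W}.
\end{equation}
By Lemma \ref{l:sum}, there is a constant $C_1$ such that $\|(c_n)\|_{\ell^r}\leq C_1E$ and $\|z^n(0)\|_{\Lip}\leq C_1E$ for all $n$.

Fix $N\geq0$, and suppose that $L,\tau>0$ are such that
\begin{equation}\label{eq:boot}
\|z^n(t)\|_{\Lip}\leq L\qquad\text{for all }n\leq N\text{ and }t\in[0,\tau].
\end{equation}
Let the numbers $e_n$, which are finite, be computed on $[0,\tau]$. Apply Proposition \ref{p:pairs} to the pairs $(z^{n-1},z^n)$ and $(z^{n-2},z^{n-1})$. Multiplying \eqref{eq:low} by $2^{ns}$ and \eqref{eq:high} by $2^{n(s-m)}$, and adding, we get
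\[
e_n\leq c_n+C_0L\tau\,(e_n+e_{n-1})\qquad\text{for }0\leq n\leq N.
\]
If $C_0L\tau\leq1/4$, taking $\ell^r$ norms gives
\begin{equation}\label{eq:e-bound}
\|(e_n)_{n\leq N}\|_{\ell^r}\leq2C_1E.
\end{equation}
Lemma \ref{l:sum}(ii) then shows that \eqref{eq:boot} holds with $C_2E$ in place of $L$. The constants $C_0$ and $C_2$ do not depend on $N$, $L$ or $\tau$, and we may assume $C_2\geq C_1$.

Choose $L=2C_2E$ and $T=1/(4C_0L)$. The continuous function $t\mapsto\max_{n\leq N}\|z^n(t)\|_{\Lip}$ is at most $L/2$ at time $0$. If it reached $L$ for the first time at some $\tau\leq T$, the above would bound it by $L/2$ at that time, which is absurd. So \eqref{eq:boot} and \eqref{eq:e-bound} hold with $\tau=T$, for every $N$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:WP}}

Let $z_0=(R_0,U_0+B_0,U_0-B_0)$, whose norm is comparable to that of $(R_0,U_0,B_0)$. If $z_0=0$, the zero function is a solution, and only uniqueness needs a proof.

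\paragraph{Existence, continuity in time and lifespan.}
By Proposition \ref{p:iteration} and Lemma \ref{l:sum}(iii), the iterates converge in $C_T(L^p\cap\Lip)$ to some $z\in C_T(\B)$, with $T=c/E$ and $z(0)=z_0$. In view of \eqref{eq:H-low} and of the bound $\|A(z)y\|_{L^p}\lesssim\|z\|_{L^p}\|y\|_{\Lip}$, we have $F(z^{n-1})\to F(z)$ and $A(z^{n-1})z^n\to A(z)z$ in $C_T(L^p)$. So $z$ solves \eqref{eq:Els}, and Proposition \ref{p:equiv} yields a solution of \eqref{eq:MHD}.

\paragraph{Uniqueness.}
Take two solutions in $C_T(\B)$ with the same datum, and let $z,z'$ be their Els\"asser variables. By Proposition \ref{p:equiv}, $(z,z)$ and $(z',z')$ are pairs. Inequality \eqref{eq:low} and Gr\"onwall's lemma give $z=z'$.

\paragraph{Regularity of the pressure and of the time derivatives.}
Let $H$ be as in Lemma \ref{l:F}. Since $\|z^n\|_{\Lip}\leq L$, inequalities \eqref{eq:H-low} and \eqref{eq:H-high} show that the numbers \eqref{eq:e} associated with $(H(z^n))$ are at most $CLe_n$. Lemma \ref{l:sum}(iii) therefore gives $H(z)\in C_T(\B)$. Thus $f$ and all products of two components of $z$ belong to $C_T(\B)$, and so does $\nabla\pi=-f-R\,\mC U$. Equations \eqref{eq:MHD} express $\partial_t(R,U,B)$ and $\nabla\Pi$ as linear combinations of these functions and of their first derivatives. Hence they belong to $C_T(B^{s-1}_{p,r})$. \qed

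\subsection{Proof of the continuation criterion}

Let $z$ be the Els\"asser variables of a solution as in Theorem \ref{th:cont}. It is enough to prove that $z$ is bounded in $\B$ on $[0,T[$. Indeed, Theorem \ref{th:WP} can then be applied, with a uniform existence time, from a time close to $T$.

\paragraph{Bounds in $L^p$ and $\Lip$.}
The function $R$ is constant along the flow of $U$, and $\nabla U\in L^1(0,T;L^\infty)$. So $\|R\|_{\Lip}$ is bounded on $[0,T[$. By \eqref{eq:G}, we have
\[
\|F(z)\|_{L^p}\lesssim\big(\|\nabla\al\|_{L^\infty}+\|R\|_{L^\infty}\big)\|z\|_{L^p},
\]
and \eqref{eq:transport} and Gr\"onwall's lemma show that $\|z\|_{L^p}$ is bounded too. Comparing $z$ with its averages on unit balls gives $\|z\|_{L^\infty}\lesssim\|z\|_{L^p}+\|\nabla z\|_{L^\infty}$. Therefore $\int_0^T\|z\|_{\Lip}<+\infty$.

\paragraph{Comparison with a smooth function.}
By \eqref{eq:Els}, $z$ is continuous with values in $L^p$, so $S_nz$ is continuous with values in $W^{\infty,p}$. For $n\geq0$, let $(S_nz,y^n)$ be the pair with $y^n(0)=S_nz_0$, where $z_0=z(0)$. Consider the continuous function
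\[
k_n(t)=2^{ns}\Big(\|z-y^n\|_{L^p}+2^{-nm}\|y^n\|_{\W}\Big).
\]
Writing $z=(z-y^n)+y^n$ and using \eqref{eq:Bernstein}, we find
\begin{equation}\label{eq:K}
\|\Delta_nz\|_{L^p}+\|z-S_nz\|_{L^p}+2^{-nm}\|S_nz\|_{\W}\lesssim2^{-ns}k_n.
\end{equation}
Then \eqref{eq:Sobolev} gives $\|y^n-S_nz\|_{\Lip}\lesssim2^{-n\sigma}k_n$. So Proposition \ref{p:pairs} applies to the pairs $(S_nz,y^n)$ and $(z,z)$ with $\Lambda=C(\|z\|_{\Lip}+2^{-n\sigma}k_n)$. Combined with \eqref{eq:K}, it yields
\[
k_n(t)\leq k_n(0)+C\int_0^t\big(\|z\|_{\Lip}+2^{-n\sigma}k_n\big)\,k_n.
\]
As long as $2^{-n\sigma}k_n\leq1$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:k-bound}
k_n(t)\leq Mk_n(0),\qquad M=\exp\Big(C\int_0^T\big(1+\|z\|_{\Lip}\big)\Big).
\end{equation}
With $c_j$ as in \eqref{eq:c}, we have $k_n(0)\leq\sum_{j\geq n}2^{-(j-n)s}c_j$, so that $(k_n(0))\in\ell^r$. By \eqref{eq:indices}, this implies $2^{-n\sigma}k_n(0)\to0$. Choose $n_0$ such that $2^{-n\sigma}Mk_n(0)\leq1/2$ for $n\geq n_0$. For those $n$, a continuity argument shows that \eqref{eq:k-bound} holds on the whole of $[0,T[$. By \eqref{eq:K},
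\[
\|z(t)\|_{\B}\lesssim2^{n_0s}\|z(t)\|_{L^p}+M\,\|(k_n(0))\|_{\ell^r},
\]
which is the required bound. \qed

\appendix
\section{Appendix -- Classical tools}

\paragraph{Dyadic blocks and Besov spaces.}
Fix a radial $\chi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. Set $S_n=\chi(2^{-n}D)$ for $n\geq0$, $S_{-1}=0$ and $\Delta_n=S_n-S_{n-1}$. The Besov norm is
\[
\|g\|_{\B}=\big\|\big(2^{js}\|\Delta_jg\|_{L^p}\big)_{j\geq0}\big\|_{\ell^r}.
\]
The operators $S_n$ commute with derivatives and are uniformly bounded on every Lebesgue space. Bernstein's inequalities (Lemma 2.1 of \cite{BCD}) give, for $n\geq0$,
\begin{equation}\label{eq:Bernstein}
\begin{gathered}
\|S_ng\|_{\W}\lesssim2^{nm}\|g\|_{L^p},\qquad\|\Delta_ng\|_{\W}\lesssim2^{nm}\|\Delta_ng\|_{L^p},\\
\|\Delta_ng\|_{L^p}+\|g-S_ng\|_{L^p}\lesssim2^{-nm}\|g\|_{\W}.
\end{gathered}
\end{equation}
They also show that a function $g\in L^p$ belongs to $B^{a+1}_{p,r}$ if and only if $\nabla g\in B^a_{p,r}$.

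\paragraph{Sobolev and Gagliardo-Nirenberg inequalities.}
As $m>1+d/p$, we have $\|g\|_{\Lip}\lesssim\|g\|_{L^p}+\|\nabla^mg\|_{L^p}$. Applied to $g(2^{-n}\cdot)$, this gives
\begin{equation}\label{eq:Sobolev}
\|g\|_{\Lip}\lesssim2^{n(1+d/p)}\big(\|g\|_{L^p}+2^{-nm}\|g\|_{\W}\big),\qquad n\geq0.
\end{equation}
It follows from \eqref{eq:Bernstein} and \eqref{eq:Sobolev} that $\B\hookrightarrow X$. Moreover, for $g\in C_T(\B)$, the series $\sum_j\Delta_jg$ and its gradient converge uniformly on $[0,T]\times\R^d$ (by Dini's theorem when $\sigma=0$). So $g$ and $\nabla g$ are bounded and continuous there.

The Gagliardo-Nirenberg inequality \cite{Nir} states that $\|\nabla^jg\|_{L^{pl/j}}\lesssim\|g\|_{L^\infty}^{1-j/l}\|\nabla^lg\|_{L^p}^{j/l}$ for $0<j<l$. With H\"older's and Young's inequalities, it yields Moser's bound: if $|\mu|+|\nu|\leq k\leq m$, then
\begin{equation}\label{eq:Moser}
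\|\partial^\mu g\,\partial^\nu h\|_{L^p}\lesssim\|g\|_{L^\infty}\|h\|_{W^{k,p}}+\|h\|_{L^\infty}\|g\|_{W^{k,p}}.
\end{equation}

\paragraph{Riesz transforms.}
The operators $\partial_j\partial_k\Delta^{-1}$ are bounded on $L^p$ for $1<p<+\infty$ \cite{Ste}. They commute with derivatives, so they are bounded on every $W^{k,p}$, and so are $\P$ and $\Q$. For $v\in L^p$, the field $\Q v$ is curl-free and $\P v$ is divergence-free. A harmonic function in $L^p$ is zero. Hence $\Q$ annihilates the divergence-free fields of $L^p$, and $\P$ the curl-free ones.

\paragraph{Transport equations.}
Let $v\in L^\infty_T(\Lip)$, $w\in L^\infty_T(W^{1,p})$ and $g\in L^\infty_T(L^p)$ satisfy $\partial_tw+v\cdot\nabla w=g$. Multiplying by $|w|^{p-2}w$ and integrating by parts, we obtain
\begin{equation}\label{eq:transport}
\|w(t)\|_{L^p}\leq\|w(0)\|_{L^p}+\int_0^t\big(\|\D v\|_{L^\infty}\|w\|_{L^p}+\|g\|_{L^p}\big).
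\end{equation}
Finally, let $v,g\in C_T(W^{\infty,p})$ and $w_0\in W^{\infty,p}$. The flow $\Phi_{\tau,t}$ of $v$ from time $t$ to time $\tau$ has bounded space derivatives of every positive order, and its Jacobian is bounded away from zero. So the solution
\[
w(t)=w_0\circ\Phi_{0,t}+\int_0^tg(\tau)\circ\Phi_{\tau,t}\,{\rm d}\tau
\]
is bounded in every $W^{k,p}$. By the equation, the same is true of $\partial_tw$, whence $w\in C_T(W^{\infty,p})$.

\end{document}
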